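\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\B}{\mathrm{B}}

\begin{document}
\title{The Runs Theorem with Mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Runs Theorem, a word of length $n$ has fewer than $n$ runs. For runs with $k$ mismatches, both their number and the time needed to find them were known to be $O(nk\log k)$. Using Lyndon roots, we show that the maximal number is $\Theta(nk)$ for $1\le k<n/32$, and we find all such runs in $O(nk)$ time, which is optimal in the worst case.
\end{abstract}
\maketitle

\section{Introduction}
Runs encode all squares of a word, and a word of length $n$ has only $O(n)$ of them \cite{KK99}. Bannai et al.\ \cite{runstheorem} brought this bound below $n$ by giving each run its own set of positions, the beginnings of its Lyndon roots. Fischer, Holub, I and Lewenstein \cite{FHIL} pointed out that a run needs just one of these positions. They called the unused positions \emph{idle}, counted them locally, and improved the bound for binary words.

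Repetitions that occur in practice are seldom exact. Landau, Schmidt and Sokol \cite{LSS} found the squares with at most $k$ mismatches in time $O(nk\log(n/k))$ plus the size of the output. Kolpakov and Kucherov \cite{KK03} introduced two corresponding notions of a run, called $k$-runs and $k$-repetitions, and computed them in time $O(nk\log k)$ plus the size of the output. More than twenty years later, Nakashima, Radoszewski and Wale\'n \cite{NRW} proved that this output has size $O(nk\log k)$. To our knowledge, these are the best bounds so far.

We determine the right order of growth for both questions. There are $O(nk)$ $k$-runs and $k$-repetitions (Theorem~\ref{thm:upper}), they can be computed in $O(nk)$ time (Theorem~\ref{thm:algo}), and some binary words have $\Omega(nk)$ of them (Theorem~\ref{thm:lower}). The upper bounds also allow a gap between the two halves of a square, and so they extend the $O(\alpha n)$ bound on maximal $\alpha$-gapped repeats \cite{CKK,GIIKM} to mismatches.

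The difficult parts of a word are those that are nearly periodic. They contain many approximate runs, but also many beginnings of Lyndon roots, and we show that $O(k)$ charges per position suffice for all lengths at once. This has a precedent in \cite{CKK,GIIKM}, where exact repeats with periodic arms are bounded through the exponents of runs. For the remaining parts we adapt the decomposition into breaks and repetitive regions of Charalampopoulos, Kociumaka and Wellnitz \cite{CKW}, which builds on \cite{BKW}.

\section{Approximate runs and Lyndon roots}
Throughout, $w=w[0]\cdots w[n-1]$ is a word over an arbitrary alphabet. We write $[i..j)=\{i,\dots,j-1\}$ and $[i..j]=\{i,\dots,j\}$, and we identify an interval of positions with the factor it carries. A positive integer $q$ is a \emph{period} of $u$ if $u[i]=u[i+q]$ whenever both letters exist. The least one is \emph{the period} of $u$. A \emph{run} is an interval that is at least twice as long as its period and cannot be extended in $w$ with that period.

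For $p\ge1$, the set of \emph{mismatches} at distance $p$ is
\[
M_p=\{\,i\in[0..n-p) : w[i]\ne w[i+p]\,\}.
\]

\begin{definition}[\cite{KK03}]
A pair $(x,p)$ with $0\le x\le n-2p$ is a \emph{$k$-square} if $|M_p\cap[x..x+p)|\le k$. A \emph{$k$-run} with period $p$ is a maximal sequence of $k$-squares $(x,p),(x+1,p),\dots,(x',p)$. A \emph{$k$-repetition} with period $p$ is an inclusion-maximal interval $[x..y)\subseteq[0..n)$ such that $y-x\ge 2p$ and $|M_p\cap[x..y-p)|\le k$.
\end{definition}

No minimality of $p$ is required here, and objects with different $p$ are counted separately.

\begin{example}
For $w=101010000101010$ we have $M_5=\{0,2,6,8,9\}$. The pairs $(x,5)$ with $x=0,\dots,5$ have $2,1,2,1,2,3$ mismatches, respectively. With period $5$ there are thus two $1$-runs and a single $2$-run. The $2$-repetitions with period $5$ are $[0..11)$, $[1..13)$ and $[3..14)$.
\end{example}

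We shall count the following more general objects.

\begin{definition}
Let $\alpha\ge1$ and $k\ge0$ be integers. A pair $(x,p)$ is an \emph{$(\alpha,k)$-repeat} if, for $m=\lceil p/\alpha\rceil$, we have $0\le x\le n-p-m$ and $|M_p\cap[x..x+m)|\le k$. It is \emph{left-maximal} if $x=0$ or $x-1\in M_p$.
\end{definition}

The $(1,k)$-repeats are the $k$-squares. If $x>0$ and $x-1\notin M_p$, then a $k$-run or a $k$-repetition with period $p$ cannot start at $x$, since it would extend to the left. Each of them is also determined by its start and its period. This gives:

\begin{claim}\label{cl:reduction}
Neither the number of $k$-runs nor the number of $k$-repetitions exceeds the number of left-maximal $(1,k)$-repeats.
\end{claim}

Fix a total order on the alphabet. With a run $r=[i..j)$ of period $q$ we associate either this order or its reverse, namely the one in which $w[j]\prec w[j-q]$. For $j=n$ we take the fixed order. A \emph{Lyndon word} is a word lexicographically smaller than all its nonempty proper suffixes. A \emph{Lyndon root} of $r$ is a subinterval of $r$ of length $q$ that carries a Lyndon word for the order of $r$. Since $w[i..i+q)$ is primitive, a subinterval of length $q$ is a Lyndon root exactly when it starts in one particular residue class modulo $q$. Let $\B(r)$ be the set of starting positions of Lyndon roots of $r$, with $i$ left out.

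The next lemma is from \cite{runstheorem}; see also \cite[Lemma~1]{FHIL}. We recall its proof.

\begin{lemma}\label{lem:disjoint}
If $r$ and $r'$ are distinct runs, then $\B(r)\cap\B(r')=\emptyset$.
\end{lemma}
\begin{proof}
Let $r=[i..j)$, and let Lyndon roots $\lambda$ of $r$ and $\lambda'$ of $r'$ start at $t\in\B(r)\cap\B(r')$. Roots of equal length would give $r=r'$, so assume $q=|\lambda|<|\lambda'|$.

Suppose that the two runs use the same order. The suffix of $\lambda'$ starting at $t+q$ is either a prefix of $\lambda'$, or it first differs from $\lambda'$ at the position $j$, where it has the smaller letter. In both cases $\lambda'$ is not a Lyndon word.

Suppose that the orders are opposite. Both roots begin with $w[t]$. Both end with $w[t-1]$, since $t-1$ belongs to both runs. As $|\lambda'|>1$, the letter $w[t-1]$ is strictly greater than $w[t]$ in the order of $r'$. It is then strictly smaller in the order of $r$, and $\lambda$ is not a Lyndon word.
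\end{proof}

\section{Positions of Lyndon roots}
In \cite{FHIL}, a run $r$ is charged to $\max\B(r)$, and the rest of $\B(r)$ stays idle. We are going to spend positions of $\B(r)$, idle or not. From now on $\alpha$ and $k$ are fixed, and $K$ is the least power of two with $K\ge\max(k,1)$. All implied constants are absolute.

\subsection{Regular blocks}
A \emph{block} is an interval $[c..c+\ell)\subseteq[0..n)$ where $\ell$ is a power of two dividing $c$. Two blocks are nested or disjoint. If $\ell$ is a power of two, any $2\ell$ consecutive positions of $w$ contain a block of length $\ell$.

A \emph{model} is a periodic sequence $\Pi$ of letters indexed by $\mathbb Z$. Its least period is $q(\Pi)$, and its shift $\Pi^p$ is given by $\Pi^p[i+p]=\Pi[i]$. A \emph{defect} of $\Pi$ is a position $i$ with $w[i]\ne\Pi[i]$. We shall often use the following observation about $i\in[0..n-p)$:
\begin{equation}\label{eq:shift}
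\text{if $i\notin M_p$, then $i$ is a defect of $\Pi$ iff $i+p$ is a defect of $\Pi^p$.}
\end{equation}

A \emph{level} is a power of two $L\ge64K$. At level $L$ we put $\tau=L/(16K)$, and blocks of length $\tau$ are called \emph{pieces}. A model $\Pi$ is \emph{fine} if $q(\Pi)\le\tau/4$. A piece \emph{follows} $\Pi$ if it contains no defect of $\Pi$.

\begin{claim}\label{cl:piece}
Let a piece follow a fine model $\Pi$, and let $q=q(\Pi)$. Then the period of the piece is $q$, so the piece follows no other fine model. It lies in a run $r$ of period $q$ whose periodic extension is $\Pi$, and it contains at least $\tau/(2q)$ positions of $\B(r)$.
\end{claim}
\begin{proof}
By the theorem of Fine and Wilf \cite{FW}, the period of the piece $[c..c+\tau)$ divides $q$. It is therefore a period of $\Pi$, and equals $q$. The maximal extension of the piece with period $q$ is the run $r$. Among the $\tau-q$ positions of $[c+1..c+\tau-q]$, the whole residue class of the Lyndon roots belongs to $\B(r)$. This gives at least $\lfloor\tau/q\rfloor-1\ge\tau/q-2\ge\tau/(2q)$ positions.
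\end{proof}

At a given level, the \emph{majority model} of a block is the fine model followed by more than half of its pieces, if there is one.

\begin{definition}
A block $A$ of length $L\ge64K$ is \emph{regular} if it contains at most $3K$ defects of some model $\Pi$ that is fine at level $L$.
\end{definition}

At least $13K$ of the $16K$ pieces of $A$ then follow $\Pi$. Hence $\Pi$ is the majority model of $A$, and it is unique. We call it \emph{the model of $A$} and write $q(A)=q(\Pi)$.

\subsection{Spending the positions}
A regular block is \emph{maximal} if it lies in no longer regular block with the same model. Maximal blocks with different models may well be nested. Lemma~\ref{lem:disjoint} shows that they nevertheless draw on different positions.

\begin{lemma}\label{lem:idle}
The sum of $|A|/q(A)$ over all maximal regular blocks $A$ is at most $3n$.
\end{lemma}
\begin{proof}
Let $A$ be maximal, and work at level $|A|$. For each piece of $A$ that follows the model of $A$, assign to $A$ the positions given by Claim~\ref{cl:piece}. The number of positions assigned to $A$ is at least
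\[
13K\cdot\frac{\tau}{2q(A)}=\frac{13}{32}\cdot\frac{|A|}{q(A)}>\frac{|A|}{3q(A)}\,.
\]
Suppose that a position is assigned to both $A$ and $A'$. By Lemma~\ref{lem:disjoint} it comes from the same run in both cases, so $A$ and $A'$ have the same model. They intersect and are maximal, hence $A=A'$.
\end{proof}

For a regular block $A=[c..c+L)$, put $A^+=[c-4L..c+10L)$. Let $\delta(A)$ be the minimum of $K$ and the number of defects of the model of $A$ in $A^+$. The next lemma sums over all levels without losing a logarithm.

\begin{lemma}\label{lem:packing}
The sum of $\delta(A)\,|A|/q(A)$ over all regular blocks $A$ is at most $330Kn$.
\end{lemma}
\begin{proof}
Every regular block lies in a maximal one with the same model. Fix a maximal block $\hat A$ and a level $L\le|\hat A|$, and consider the regular blocks $A\subseteq\hat A$ of length $L$ that have the model of $\hat A$.

The inclusion $A^+\subseteq\hat A$ can fail only for the first $4$ and the last $9$ blocks of length $L$ in $\hat A$. These contribute at most $13K$ to the sum of $\delta(A)$. The other blocks count only defects inside $\hat A$. There are at most $3K$ such defects, and each lies in at most $14$ of the intervals $A^+$. Thus the sum of $\delta(A)$ at level $L$ is at most $55K$.

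The levels $L\le|\hat A|$ add up to less than $2|\hat A|$. The blocks belonging to $\hat A$ therefore contribute at most $110K|\hat A|/q(\hat A)$, and Lemma~\ref{lem:idle} completes the proof.
\end{proof}

\section{Search for periods}\label{sec:search}
A \emph{window} is a pair $(L,b)$, where $L$ is a level, $b\ge0$ is a multiple of $L$, and $b+4L\le n$. We associate with it the intervals
\[
P=[b..b+4L),\qquad T=[b..b+14\alpha L)\cap[0..n).
\]
A positive integer $p<10\alpha L$ is \emph{admissible} if $b+4L+p\le n$ and $|M_p\cap P|\le k$. In that case $P+p\subseteq T$.

The following dichotomy is a variant of the structure theorem of \cite{CKW}, and the proof follows their marking strategy. We give it in full, since the algorithm of Section~\ref{sec:algo} depends on its details.

\begin{lemma}\label{lem:dichotomy}
For each window $(L,b)$, at least one of the following holds.
\begin{enumerate}[\upshape(a)]
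\item The admissible integers lie in a set of size $O(\alpha K)$.
\item The interval $P$ contains a regular block $A$ of length $L$, with model $\Pi$, such that for each admissible $p$ the interval $P+p$ contains a regular block of length $L$ with model $\Pi^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=16\tau=L/K$. Starting from $b$, we cut off consecutive \emph{phrases}, a phrase of \emph{weight} $d$ having length $ds$. We stop as soon as the total weight is at least $2K$. Let $j<b+2L$ be the current position.
\begin{itemize}
\item If the period of $[j..j+s)$ exceeds $\tau/4$, this interval is a phrase of weight $1$, called a \emph{break}.
\item Otherwise its periodic extension is a fine model $\Pi$. Take the least $d\in[1..2K]$ such that $[j..j+ds)$ contains at least $d$ defects of $\Pi$. This interval is a phrase of weight $d$, called a \emph{region}. Note that $d\ge2$.
\end{itemize}
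All intervals inspected here lie in $[j..j+2L)\subseteq P$.

Suppose that at some step no such $d$ exists. Then $[j..j+2L)$ contains fewer than $2K$ defects of $\Pi$. By \eqref{eq:shift}, for each admissible $p$ the interval $[j+p..j+p+2L)$ contains fewer than $3K$ defects of $\Pi^p$. Both intervals contain a block of length $L$, and we obtain (b).

Otherwise we get disjoint phrases in $P$ of total weight between $2K$ and $4K$. A phrase of weight $d$ will put $O(\alpha Kd)$ marks on integers, in such a way that
\begin{equation}\label{eq:marks}
\parbox{0.8\textwidth}{an admissible $p$ receives at least $d-e$ marks from the phrase, where $e$ is the number of elements of $M_p$ in the phrase.}
\end{equation}
Each admissible $p$ then receives at least $2K-k\ge K$ marks in total. Since there are $O(\alpha K^2)$ marks, only $O(\alpha K)$ integers receive that many, which is (a). It remains to place the marks.

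\emph{Breaks.} A break starting at $j$ marks $j'-j$ for each occurrence $[j'..j'+s)\subseteq T$ of the same factor. Two occurrences are more than $\tau/4$ apart, so there are $O(\alpha K)$ marks. Property \eqref{eq:marks} is clear.

\emph{Regions.} Let $[j..j+ds)$ be a region with model $\Pi$, and let $z_1<\dots<z_d$ be the first $d$ defects of $\Pi$ in it. By the minimality of $d$, the interval $R=[j..j+(d-1)s)$ contains at most $d-2$ defects. In particular, $z_d$ lies to the right of $R$.

Let $\ell$ be the power of two with $|R|/4<\ell\le|R|/2$. A block of length $\ell$ consists of more than $4(d-1)$ pieces, and $T$ contains $O(\alpha K/d)$ such blocks. For each block $[c..c+\ell)\subseteq T$ that has a majority model, collect the last $2d$ defects of that model before $c$ and the first $2d$ defects from $c$ on, as far as they exist. For each collected $z$ and each $i\le d$, mark $z-z_i$. This makes $O(\alpha Kd)$ marks.

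To verify \eqref{eq:marks}, we may assume $e<d$. The interval $R+p$ contains a block $[c..c+\ell)$. By \eqref{eq:shift}, this block has at most $d-2+e\le2d-3$ defects of $\Pi^p$. That is less than half the number of its pieces, so $\Pi^p$ is its majority model. The interval $[j+p..z_d+p]$ contains $c$ and at most $d+e<2d$ defects of $\Pi^p$, hence all these defects are collected. They include $z_i+p$ for each $z_i\notin M_p$, and there are at least $d-e$ such $z_i$.
\end{proof}

\section{Upper bound}\label{sec:upper}
There are $O(\alpha Kn)$ pairs $(x,p)$ with $x=0$ or $\lceil p/\alpha\rceil<320K$. We call the other left-maximal $(\alpha,k)$-repeats \emph{long}.

Let $(x,p)$ be long, and put $m=\lceil p/\alpha\rceil$. There is a unique level $L$ with $5L\le m<10L$. Let $b$ be the least multiple of $L$ with $b\ge x$. We say that $(x,p)$ \emph{belongs} to the window $(L,b)$. Since $P\subseteq[x..x+m)$, the integer $p$ is admissible for this window. Put
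\[
J=[b-L..b+10L),\qquad \mu(L,b,p)=\min\bigl(k+1,\,|M_p\cap J|\bigr).
\]
The position $x-1$ lies in $M_p\cap[b-L..b)$, and it is one of the last $k+1$ elements of this set. Therefore:

\begin{claim}\label{cl:mu}
For each $p$, at most $\mu(L,b,p)$ long repeats $(x,p)$ belong to the window $(L,b)$.
\end{claim}

We now define the \emph{candidates} of a window according to the outcome of the construction in Lemma~\ref{lem:dichotomy}. In case (a), they are the positive integers with at least $K$ marks. In case (b), let $A$ and $\Pi$ be as in the lemma. A regular block $A'\subseteq T$ of length $L$ is a \emph{partner} of $p\ge1$ if $A'\subseteq P+p$ and the model of $A'$ is $\Pi^p$. The candidates are the integers $p$ that have a partner $A'$ with $\delta(A)+\delta(A')>0$.

\begin{lemma}\label{lem:total}
If a long repeat $(x,p)$ belongs to a window, then $p$ is a candidate of that window. Moreover, the sum of $1+\mu(L,b,p)$ over all windows and all their candidates is $O(\alpha Kn)$.
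\end{lemma}
\begin{proof}
In case (a), all admissible integers are candidates, and the window contributes $O(\alpha K^2)$ to the sum. There are at most $n/L$ windows at level $L$, and the levels are powers of two not smaller than $64K$. These windows thus contribute $O(\alpha Kn)$ in total.

Consider case (b), and let $A'$ be a partner of $p$. If $i\in M_p$, then $i$ is a defect of $\Pi$ or $i+p$ is a defect of $\Pi^p$. From $A\subseteq P$ and $A'\subseteq P+p$ we get $J\subseteq A^+$ and $J+p\subseteq(A')^+$. Since $k+1\le2K$, it follows that
\begin{equation}\label{eq:mu}
\mu(L,b,p)\le2\bigl(\delta(A)+\delta(A')\bigr).
\end{equation}
If a long repeat $(x,p)$ belongs to the window, then $p$ is admissible and has a partner. Also $\mu(L,b,p)>0$ by Claim~\ref{cl:mu}, so $p$ is a candidate by \eqref{eq:mu}.

Now fix $A'$ with $\delta(A)+\delta(A')>0$. The integers having $A'$ as a partner lie among $3L+1$ consecutive integers, and they are congruent modulo $q(A)$. There are at most $4L/q(A)$ of them, and if there is any, then $q(A')=q(A)$. By \eqref{eq:mu}, they contribute at most
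\[
12\left(\frac{\delta(A)\,|A|}{q(A)}+\frac{\delta(A')\,|A'|}{q(A')}\right).
\]
A regular block plays the role of $A$ in at most $4$ windows, each time with at most $14\alpha$ blocks $A'$. It plays the role of $A'$ in at most $14\alpha$ windows. By Lemma~\ref{lem:packing}, the total is $O(\alpha Kn)$.
\end{proof}

Together with Claims \ref{cl:reduction} and~\ref{cl:mu}, this proves the upper bound.

\begin{theorem}\label{thm:upper}
For all integers $\alpha\ge1$ and $k\ge0$, a word of length $n$ over any alphabet has $O(\alpha(k+1)n)$ left-maximal $(\alpha,k)$-repeats. In particular, it has $O((k+1)n)$ $k$-runs and $k$-repetitions.
\end{theorem}

\section{Computing approximate runs}\label{sec:algo}
We use the word RAM and assume that the letters are integers bounded by a polynomial in $n$. After deterministic preprocessing in $O(n)$ time, each of the following queries about factors of $w$, given by their positions, takes constant time (see \cite{IPM}).
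\begin{enumerate}[(i)]
\item Find the length of the longest common prefix, or suffix, of two factors.
\item Decide whether the period of a factor is at most half its length, and if so, find it.
\item Given factors $u$ and $v$ with $|v|<2|u|$, find the occurrences of $u$ in $v$, represented as an arithmetic progression.
\end{enumerate}
Query (i) finds the next or the previous element of $M_p$ from any position, as in \cite{LV}.

We store a model $\Pi$ as its least period $q$ together with a defect-free interval of length at least $2q$. That interval contains a copy of $\Pi[i..i+q)$ for every $i$, at a known place. To find the first defect from $i$ on, we compare $w[i..i+q)$ with this copy. If they agree, we compare the suffixes of $w$ starting at $i$ and at $i+q$. The previous defect is found symmetrically.

Two models are equal if they have the same least period and the stored interval of one has no defect of the other. One query (iii) decides whether a model is of the form $\Pi^p$ and finds $p$ modulo $q$. All these operations take constant time. Using (ii) and majority voting \cite{BM}, we find the majority model of a block in time proportional to the number of its pieces.

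\begin{theorem}\label{thm:algo}
All left-maximal $(\alpha,k)$-repeats of a word of length $n$, with their numbers of mismatches, can be listed deterministically in $O(\alpha(k+1)n)$ time. All $k$-runs and all $k$-repetitions can be listed in $O((k+1)n)$ time.
\end{theorem}
\begin{proof}
Each pair $(0,p)$ is tested with $O(K)$ queries. Each of the $O(\alpha K)$ values of $p$ with $\lceil p/\alpha\rceil<320K$ is handled by one scan of $w$. The long repeats are found in three steps.

\emph{Regular blocks.} For each block $A$ of length at least $64K$, we compute its majority model at level $|A|$, test whether it is regular, and compute $\delta(A)$. This takes $O(K)$ time per block and $O(n)$ in total.

\emph{Candidates.} For each window, we cut off the phrases in $O(K)$ time by enumerating defects from left to right. In case (a), a break is searched for in $T$ with $O(\alpha K)$ queries (iii). A region of weight $d$ needs $O(\alpha K)$ time for the majority models and $O(\alpha Kd)$ time for its marks. We count the marks on $[1..n)$ in one array, which is shared by all windows and cleared by going through the marks again. The time is $O(\alpha K^2)$ per window, hence $O(\alpha Kn)$ in total. In case (b), we go through the $O(\alpha)$ regular blocks $A'\subseteq T$ of length $L$ with $\delta(A)+\delta(A')>0$. For each of them, the integers that have it as a partner form an arithmetic progression, computable in constant time. A candidate has at most four partners.

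\emph{Verification.} Let $p$ be a candidate with $5L\le m<10L$, where $m=\lceil p/\alpha\rceil$. We list the last $k+1$ elements of $M_p\cap[b-L..b)$ and the first $k+1$ elements of $M_p\cap[b..b+10L)$, as far as they exist. The first list contains all possible values of $x-1$. One simultaneous pass through the two lists finds those $x$ for which $[x..x+m)$ has at most $k$ mismatches, together with their number. We keep those with $x+p+m\le n$. The time is $O(1+\mu(L,b,p))$.

By Lemma~\ref{lem:total}, every long repeat is found and the total time is $O(\alpha Kn)$. Duplicates are removed by radix sorting.

Now let $\alpha=1$. A left-maximal $k$-square $(x,p)$ starts a $k$-run exactly when $x=0$, or it has $k$ mismatches and $x+p-1\notin M_p$. It starts a $k$-repetition exactly when $x=0$ or $|M_p\cap[x..n)|\ge k$. The latter is decided in constant time once we know the last $k$ elements of each $M_p$, which costs $O(Kn)$ in total. The reversed word gives the ends of all $k$-runs and $k$-repetitions in the same way. For a fixed $p$, no two $k$-runs and no two $k$-repetitions are nested. So we sort the starts and the ends by period and position, and pair them in this order.
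\end{proof}

\section{Lower bound}
It remains to see that the factor $k$ is needed, even for $k$-runs, which merge consecutive $k$-squares.

\begin{theorem}\label{thm:lower}
If $n\ge16(k+1)$, then some binary word of length $n$ has at least $(k+1)(n-6k-8)/4\ge(k+1)n/8$ $k$-runs, and at least that many $k$-repetitions.
\end{theorem}
\begin{proof}
Put $a=\lfloor(n-2k-1)/4\rfloor$ and $g=2k+3$. Take the word
\[
(10)^a\,0^{2k+1}\,(10)^a
\]
and append at most three arbitrary letters to reach length $n$. Renumber the positions so that the last $1$ of the first factor $(10)^a$ is at $0$. The displayed word then has its ones at the even positions of $[2-2a..0]$ and at the odd positions of $[g..g+2a-2]$.

Let $p$ be odd with $g\le p\le2a-1$, and let $1\le y\le g$. We compare $[y-p..y)$ with $[y..y+p)$, both of which lie in the displayed word. The first interval has ones at the even positions of $[y-p..0]$. The second one, moved $p$ places to the left, has ones at the even positions of $[g-p..y)$. The mismatches are therefore the even positions of $[y-p..g-p)$ and of $[1..y)$. Their number is
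\[
\Bigl\lfloor\frac{g-y}{2}\Bigr\rfloor+\Bigl\lfloor\frac{y-1}{2}\Bigr\rfloor=
\begin{cases}k+1&\text{if $y$ is odd,}\\ k&\text{if $y$ is even.}\end{cases}
\]
For each even $y$ we get a $k$-square whose two neighbours have $k+1$ mismatches. It is a $k$-run by itself, and also a $k$-repetition. There are $k+1$ choices of $y$ and $a-k-1\ge(n-6k-8)/4$ choices of $p$.
\end{proof}

\section{Conclusion}
For $n\ge16(k+1)$, the maximal number of $k$-runs and of $k$-repetitions is $\Theta((k+1)n)$ over every alphabet with at least two letters. The running time in Theorem~\ref{thm:algo} is thus optimal in the worst case. The dependence on $\alpha$ is also right: for $1\le\alpha k\le n/4$, each odd $p\le\alpha k$ gives $\Omega(n)$ left-maximal $(\alpha,k)$-repeats in the word $0101\cdots$ of length $n$.

The constant in our upper bound is large, and we have not tried to reduce it. For exact runs in binary words, the constant is known to within about one percent \cite{FHIL}. Finding its analogue for large $k$, and extending the bounds to the edit distance, are natural next questions.

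\end{document}
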